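# Dirichlet process mixtures are adaptively minimax for finite mixing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax Wasserstein rate for a mixing measure with at most $K$ atoms on the line is $n^{-1/(4K-2)}$. Near a measure with $K_0$ atoms it improves to $n^{-1/(4(K-K_0)+2)}$. We prove that the posterior of a Dirichlet process mixture attains all these rates at once, with no logarithmic loss, for any fixed concentration parameter and without knowledge of $K$. The proof rests on a two-sided estimate of the prior mass near a finite measure, which remains valid when atoms collide or weights vanish. For normal mixtures with unknown common variance we obtain the corresponding minimax rate $n^{-1/(4K)}$, up to a logarithm. Finally, overfitted finite mixtures are polynomially suboptimal once their Dirichlet parameter exceeds $1/(2K)$, even in the range where they are known to empty their surplus components.

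## 1 Introduction

A mixture model assigns to each observation the density
$$
Pf(x)=\int_\Theta f(x\mid\theta)\,P(d\theta),
$$
where the mixing measure $P$ describes the subpopulations and their proportions. Suppose that $\theta$ is scalar and that the true measure $P^*$ has at most $K$ atoms.

If $P^*$ is held fixed, it can be estimated at rate $n^{-1/2}$ in the Wasserstein distance $W_1$. The constant in this rate explodes when atoms approach each other. Heinrich and Kahn [12] showed that the best uniform rate is $n^{-1/(4K-2)}$, and that it is $n^{-1/(4(K-K_0)+2)}$ in a neighbourhood of a measure with $K_0$ atoms.

Their minimax estimator takes $K$ as an input. The usual Bayesian way to avoid this choice is a Dirichlet process prior $\Pi$ on $P$. Whether the resulting posterior attains the uniform rates has, to our knowledge, remained open. We show that it does.

### Main results

Let $R_K(P)$ be the mass of $P$ outside its $K$ heaviest atoms, and let $d$ be the largest difference between moments of order at most $2K$. We prove that
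$$
E^*\,\Pi\left(d(P,P^*)>\frac{M}{\sqrt n}\ \text{ or }\ R_K(P)>\frac{M}{\sqrt n}\ \Big|\ X_{1:n}\right)\le CM^{-1/(24K)},
$$
where $C$ depends neither on $n$ nor on the weights and spacings of $P^*$ (Theorem 2). Thus the posterior behaves as if it knew $K$, however degenerate $P^*$ is. All the rates of Heinrich and Kahn follow (Corollary 1).

Our second result concerns normal mixtures with a prior on the common variance. Here the parameters are not identified among infinite mixtures. Nevertheless the posterior contracts uniformly at rate $(\log n/n)^{1/(4K)}$, which is minimax up to the logarithm (Theorem 3).

Our third result shows that this adaptation is not automatic. An overfitted finite mixture with Dirichlet parameter $a>1/(2K)$ cannot contract uniformly faster than $n^{-1/(4K)}$, even when the kernel is known (Theorem 4).

### Structure of the paper

Section 2 gives the assumptions and the main technical result, Theorem 1. Section 3 contains the posterior rates, Section 4 treats overfitted mixtures, and Section 5 discusses what is left open. Theorem 1 is proved in Section 6 and the other results in the Appendix.

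### 1.1 Related works

Rates for finite mixing measures go back to Chen [3], and the minimax theory is due to [12]. Wu and Yang [19] developed moment comparison inequalities and settled the normal case with unknown variance. Doss et al. [4] treated multivariate normal mixtures. See [16] for a review.

On the Bayesian side, pointwise rates are known for overfitted mixtures [18] and for mixtures of finite mixtures [10]. Ohn and Lin [17] obtained the minimax rates for normal kernels up to logarithms, using a prior that changes with $n$. For the Dirichlet process, the general rates in [15, 10] are logarithmic, and recent refinements [2, 20] are directed at infinite mixing measures. For a known normal kernel, density contraction combined with [19, Proposition 2] gives $n^{-1/(4K)}$ up to logarithms. This misses the minimax rate by a power of $n$, and by Theorem 4 the gap is real for other standard priors.

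The closest work is that of Ascolani [1], who proved the rate $n^{-1/2+\delta}$ for a fixed $P^*$, building on [11] and on the local geometry of [7]. We borrow his strategy: bound the evidence from below with the exact exponent, and show that nearby measures with surplus weight have smaller prior mass. In the uniform problem there is no single exponent, and the inequality of [7] degenerates. We handle both difficulties by computing the prior in moment coordinates.

Hankel determinants were used for mixtures by Lindsay [14]. The change of variables in Lemma 2 is classical and is closely related to the one behind the tridiagonal models of [5]. Lemma 4 is a version of the prior-ratio argument of [9].

## 2 General setting

### 2.1 The Dirichlet process

Fix $\alpha>0$ and a probability $P_0$ on $\Theta$. Let $(w_i,\theta_i)$ be the points of a Poisson process with intensity $\alpha w^{-1}e^{-w}dw\,P_0(d\theta)$. Put $\mu=\sum_iw_i\delta_{\theta_i}$ and let $|\mu|$ be its total mass. Then $P=\mu/|\mu|$ has the law $\Pi=\mathrm{DP}(\alpha,P_0)$ and is independent of $|\mu|\sim\mathrm{Gamma}(\alpha,1)$ [6].

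We use two standard facts about Poisson processes [13]. First, for $g\ge0$,
$$
E\,e^{-\int g\,d\mu}=\exp\Big(-\alpha\int\log(1+g)\,dP_0\Big),\tag{1}
$$
and tilting the law of $\mu$ by $e^{-\int g\,d\mu}$ multiplies the intensity by $e^{-wg(\theta)}$.

Second, let $\mu_S$ be the part of $\mu$ formed by a set $S$ of atoms. For $F\ge 0$, the Mecke formula reads
$$
E\sum_{|S|=k}F(\mu_S,\mu-\mu_S)=\int_{\theta_1<\dots<\theta_k}E\,F\Big(\sum_{i=1}^kw_i\delta_{\theta_i},\mu\Big)\prod_{i=1}^k\frac{\alpha e^{-w_i}}{w_i}\,dw_i\,P_0(d\theta_i).\tag{2}
$$

### 2.2 Assumptions

The parameter space is a compact interval, rescaled to $\Theta=[0,1]$. Fix $\kappa\in(0,1/2)$, and let $\mathcal G_K$ be the set of probabilities with at most $K$ atoms, all in $[\kappa,1-\kappa]$.

- **(A1)** The observations are i.i.d. with density $P^*f$, where $P^*\in\mathcal G_K$.
- **(A2)** $P_0$ has a density bounded above and away from zero on $\Theta$.

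We write $E^*$ for expectation under (A1). The kernel is a density with respect to a $\sigma$-finite measure $dx$ and satisfies the following.

- **(B1)** Each $f(x\mid\cdot)$ is positive, belongs to $C^{2K}(\Theta)$, and
$$\int\frac{\|f(x\mid\cdot)\|_{C^{2K}}^2}{\min_\theta f(x\mid\theta)}\,dx<\infty.$$
- **(B2)** The functions $\theta\mapsto\int T(x)f(x\mid\theta)\,dx$, with $T$ bounded, are dense in $C^{2K}(\Theta)$.

These hold for every $K$ for normal, logistic and Student location families, and for Poisson kernels with means in a compact subset of $(0,\infty)$. Condition (B1) is checked directly. For (B2), by Hahn–Banach it suffices that a continuous functional annihilating almost every $f(x\mid\cdot)$ be zero. For a location family, such a functional is a compactly supported distribution whose Fourier transform is entire and vanishes near the origin. For the Poisson kernel, it annihilates $e^{-\theta}$ times every polynomial.

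Constants, including those in $\lesssim$ and $\asymp$, may depend on $K$, $\kappa$, the prior and the kernel. They never depend on $P^*$ or $n$. We write $\varepsilon=n^{-1/2}$.

### 2.3 The main technical result

For finite positive measures let $m_j(G)=\int\theta^j\,dG$ and
$$
d(G,G')=\max_{0\le j\le2K}|m_j(G)-m_j(G')|,\qquad h_j(G)=\min\Big\{\int p^2dG:\ p\text{ monic of degree }j\Big\}.
$$
The Hankel determinant $D_k(G)=\det(m_{i+j}(G))_{0\le i,j<k}$ equals $h_0(G)\cdots h_{k-1}(G)$. The number $h_j(G)$ vanishes exactly when $G$ has at most $j$ atoms. With the convention $r/0=\infty$, define
$$
V(G,r)=r^{\alpha+1}\prod_{j=1}^{K-1}\min\Big\{1,\frac r{h_j(G)}\Big\}^2 .
$$
For $\lambda\ge1$ we have
$$
V(G,r)\le V(G,\lambda r)\le\lambda^{\alpha+2K-1}V(G,r).\tag{3}
$$

**Theorem 1.** *Assume (A2).*

1. *For $P^*\in\mathcal G_K$ and $0<r\le1$,*
$$\Pi\big(d(P,P^*)\le r\big)\gtrsim V(P^*,r).$$
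2. *For $P^*\in\mathcal G_K$, $r>0$ and $M\ge0$,*
$$\Pi\big(d(P,P^*)\le r,\ R_K(P)\ge Mr\big)\lesssim(1+M)^{-1/(8K)}\,V(P^*,r).$$
3. *There is a constant $\Lambda$ such that, for every probability $G$ on $\Theta$ and every $k\le K$ with $h_{k-1}(G)\ge2\Lambda r$,*
$$\Pi\big(d(P,G)\le r\big)\lesssim r^{2k-2}/D_k(G)^2 .$$

Parts 1 and 2 determine the prior mass of a moment ball up to constants. Part 3 is needed only for Theorem 3.

**Remark 1.** By Lemmas 3 and 4 below, the evidence relative to the true density is at least of order $V(P^*,\varepsilon)$ in probability. For a fixed $P^*$ with exactly $K$ atoms this is $n^{-(2K-1+\alpha)/2}$, the bound of [1, Theorem 1] in dimension one. The function $V$ describes how that exponent changes as $P^*$ degenerates.

## 3 Main results on the mixing measure

### 3.1 Uniform adaptation to the number of atoms

**Theorem 2.** *Under (A1)–(A2) and (B1)–(B2), for every $\alpha>0$ there is $C$ such that, for all $n\ge1$ and $M\ge1$,*
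$$
\sup_{P^*\in\mathcal G_K}E^*\,\Pi\big(d(P,P^*)>M\varepsilon\ \text{ or }\ R_K(P)>M\varepsilon\mid X_{1:n}\big)\le CM^{-1/(24K)}.
$$

The intuition is as follows. Let $\varphi(\theta)=\prod_{i=1}^K(\theta-\theta_i^*)^2$. The data allow a surplus atom at $\theta$ to carry weight up to about $\varepsilon/\varphi(\theta)$, which is large near a cluster of true atoms. The intensity $dw/w$ rewards this extra room only by $\log(1/\varphi)$, and this is integrable uniformly in $P^*$. Hence surplus atoms do not accumulate where they would do harm.

### 3.2 Minimax rates

Define the modulus of continuity of the model with $K$ known,
$$
\omega_K(P^*,\delta)=\sup\{W_1(G,P^*):\ G\text{ a probability on }\Theta\text{ with at most }K\text{ atoms},\ d(G,P^*)\le\delta\}.
$$

**Corollary 1.** *Under the assumptions of Theorem 2, for all $P^*\in\mathcal G_K$, $n\ge1$ and $M\ge1$,*
$$
E^*\,\Pi\big(W_1(P,P^*)>M\varepsilon+\omega_K(P^*,2M\varepsilon)\mid X_{1:n}\big)\le CM^{-1/(24K)}.\tag{4}
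$$
*Moreover, let $P_\circ\in\mathcal G_K$ have exactly $K_0$ atoms. There are $\eta>0$ and $C'$, depending also on $P_\circ$, such that*
$$
\sup_{P^*\in\mathcal G_K,\ W_1(P^*,P_\circ)\le\eta}E^*\,\Pi\big(W_1(P,P^*)>Mn^{-1/(4(K-K_0)+2)}\mid X_{1:n}\big)\le C'M^{-1/(24K)}.\tag{5}
$$
*For $K_0=1$ one may take $\eta=1$, so the rate $n^{-1/(4K-2)}$ holds uniformly on $\mathcal G_K$.*

**Remark 2.** These rates cannot be improved. By Lemma 3, each $G$ in the definition of $\omega_K(P^*,2M\varepsilon)$ gives a density within $\chi^2$-divergence $O(M^2/n)$ of the truth. By Le Cam's two-point argument, any estimator then errs by $W_1(G,P^*)/2$ under $G$ or under $P^*$, with probability bounded below in terms of $M$. So (4) matches the two-point lower bound at every $P^*$.

To recover the lower bound of [12], put $q=2(K-K_0)+1$. Replace one atom of $P_\circ$ by the even part, or by the odd part, of a Binomial$(q,1/2)$ law scaled by $\varepsilon^{1/q}$. The two resulting measures have $K$ atoms and satisfy $d\lesssim\varepsilon$ and $W_1\asymp\varepsilon^{1/q}$.

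### 3.3 Normal mixtures with unknown variance

Let the kernel be $N(\theta,\tau)$. Give $\tau$ a prior, independent of $P$, whose density is bounded above and away from zero on its support $[\tau_0,\tau_1]\subset(0,\infty)$. The minimax rates are now $n^{-1/(4K)}$ for $P^*$ and $n^{-1/(2K)}$ for $\tau^*$ [19].

**Theorem 3.** *Under (A2) there is $C$ such that, uniformly over $P^*\in\mathcal G_K$ and $\tau^*\in[\tau_0+\kappa,\tau_1]$,*
$$
E^*\,\Pi\left(W_1(P,P^*)>C\Big(\frac{\log n}n\Big)^{\frac1{4K}}\ \text{ or }\ |\tau-\tau^*|>C\Big(\frac{\log n}n\Big)^{\frac1{2K}}\ \Big|\ X_{1:n}\right)\to0 .
$$

The pair $(P^**N(0,v),\tau^*-v)$ gives exactly the true density, and measures on $\Theta$ approximate it very closely for small $v$. It is therefore the prior that separates $P^*$ from its smoothed versions.

## 4 Comparison with overfitted finite mixtures

Return to a known kernel. Let $\Pi_{N,a}$ be the law of $\sum_{i=1}^Nw_i\delta_{\theta_i}$, with weights $\mathrm{Dirichlet}(a,\dots,a)$ and atoms drawn independently from $P_0$. For a fixed $P^*$, the surplus components are emptied when $a<1/2$ [18]. This condition does not give uniform optimality.

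**Theorem 4.** *Assume (A2) and (B1)–(B2). Let $N>K$ and $a>1/(2K)$. Put $t_n=n^{-1/(4K)}$, and let the true measure be $P^*_n=K^{-1}\sum_{i=1}^K\delta_{1/2+it_n}$. Then*
$$
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ E^*\,\Pi_{N,a}\big(W_1(P,P_n^*)\le\eta\,n^{-1/(4K)}\mid X_{1:n}\big)=0 .
$$

In the language of Section 3.1, a Dirichlet weight rewards the extra room by $\varphi^{-a}$. This is not uniformly integrable when $K$ atoms collide and $2Ka>1$.

## 5 Discussion

For a scalar parameter in a compact interval, Corollary 1 settles the question raised in the Introduction. One Dirichlet process prior, chosen independently of $n$ and $K$, attains every local minimax rate.

Several questions remain. Our computation of the prior is one-dimensional, and we do not prove a multivariate analogue. It also uses the form $dw/w$ of the intensity, so it does not cover Pitman–Yor priors. We expect $1/(2K)$ to be the exact threshold in Theorem 4, but we have proved only the negative half. Finally, we have not determined whether the logarithm in Theorem 3 is necessary.

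## 6 Proof of Theorem 1

Measures in this section are finite, positive and supported in $\Theta$. For a polynomial $p$, let $\|p\|$ be the sum of the absolute values of its coefficients.

**Moments and quadrature.**

**Lemma 1.** *Let $k\le K$.*

1. *The minimum defining $h_j(G)$ is attained by a polynomial $p_j$ with roots in the convex hull of the support of $G$. Also $h_{j+1}(G)\le h_j(G)$, and*
$$|h_j(G)-h_j(G')|\le4^j\max_{i\le2j}|m_i(G)-m_i(G')|.$$
2. *If $G$ has finitely many atoms, then*
$$D_k(G)=\sum_{|S|=k}D_k(G_S),\qquad D_k(G_S)=\prod_{i\in S}w_i\prod_{i<l,\ i,l\in S}(\theta_i-\theta_l)^2.$$
3. *If $G$ and $G'$ have at most $k$ atoms, then $d(G,G')\lesssim\max_{j<2k}|m_j(G)-m_j(G')|$.*
4. *There is a measure $G_k$ with at most $k$ atoms, in the convex hull of the support of $G$, with the same moments as $G$ up to order $2k-1$. It satisfies $d(G,G_k)\lesssim h_k(G)$.*
5. *Let $\mathcal L$ be a linear functional on polynomials of degree less than $2k$. Suppose $\mathcal L(\theta p^2)>0$ and $\mathcal L((1-\theta)p^2)>0$ for all $p\ne0$ of degree less than $k$. Then $\mathcal L$ is integration against a measure with exactly $k$ atoms, all in $(0,1)$.*

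*Proof.* Projecting a complex root onto the convex hull does not increase $|p|$ on the support. Hence $\|p_j^2\|\le4^j$, which gives the Lipschitz bound. The polynomial $\theta p_j$ is a competitor for $h_{j+1}$. This proves part 1.

Part 2 is the Cauchy–Binet formula. For part 3, divide $\theta^j$ by a monic polynomial of degree $2k$, with roots in $\Theta$, that vanishes on both supports. The remainder has bounded coefficients.

In part 4, take $G_k=G$ if $G$ has at most $k$ atoms. Otherwise take the Gauss quadrature rule [8], whose nodes are the roots of $p_k$. Dividing $\theta^j$ by $p_k^2$ gives $m_j(G)-m_j(G_k)=\int p_k^2\,u\,dG$ with a bounded quotient $u$.

In part 5, adding the two inequalities gives $\mathcal L(p^2)>0$, so $\mathcal L$ has a Gauss rule with $k$ real nodes and positive weights. Taking $p$ to be a Lagrange polynomial shows that each node lies in $(0,1)$. ∎

**A change of variables.** Let $\mathcal M_k\subset\mathbb R^{2k}$ be the set of vectors $m=(m_0,\dots,m_{2k-1})$ of moments of measures with exactly $k$ atoms. By Lemma 1(3), $m$ determines that measure, which we call $A_m$.

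**Lemma 2.** *For $F\ge0$,*
$$
E\sum_{|S|=k}F(\mu_S,\mu-\mu_S)\asymp\int_{\mathcal M_k}E\,F(A_m,\mu)\,\frac{e^{-m_0}\,dm}{D_k(A_m)^2}.
$$

*Proof.* The Jacobian of $(w,\theta)\mapsto m$ is a confluent Vandermonde determinant, with absolute value
$$
\prod_iw_i\prod_{i<l}(\theta_i-\theta_l)^4.\tag{6}
$$
So $\prod_iw_i^{-1}dw_i\,d\theta_i=dm/D_k(A_m)^2$. Apply (2) and (A2). ∎

*Proof of Theorem 1.* Fix $\Lambda\ge4^{K+1}$, to be enlarged in the third step, and let $r\le1/\Lambda$. Write $h_j=h_j(P^*)$. Let $k\le K$ be the largest integer with $h_{k-1}\ge\Lambda r$, and put $D_k=D_k(P^*)$. Since $h_0=1$ and $h_K=0$, we have $k\ge1$ and $h_k<\Lambda r$. Therefore
$$
rV(P^*,r)\asymp r^{\alpha+2k}/D_k^2.\tag{7}
$$
By Lemma 1(1), if the moments of $G$ of order less than $2k$ are within $2r$ of those of $P^*$, then
$$
h_j/2\le h_j(G)\le2h_j\qquad(j<k).\tag{8}
$$
We work with $\mu$ and normalize at the end.

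**First step: selecting $k$ atoms.** Put $U(\mu)=\sum_i\min\{1,\sqrt{w_i/r}\}$, which is finite almost surely, and $u=1+U(\mu)$. Suppose $d(\mu,P^*)\le r$.

The atoms with $w_i<r/u^2$ have total mass at most $rU(\mu)/u\le r$. Every other atom contributes at least $1/u$ to $U(\mu)$, so there are at most $u^2$ of them. By (8), the measure formed by these heavier atoms has Hankel determinant at least $2^{-k}D_k$.

By Lemma 1(2), some set $S$ of $k$ atoms has $D_k(\mu_S)\ge2^{-k}D_ku^{-2k}$. With $\nu=\mu-\mu_S$, this gives
$$
D_k(\mu_S)\ge2^{-k}D_k\,\big(k+1+U(\nu)\big)^{-2k}.\tag{9}
$$

Let $\varphi=p_k^2$, where $p_k$ attains $h_k(P^*)$. Then $\int\varphi\,d\nu\le h_k+4^Kr\le2\Lambda r$. Also $|\nu|\ge R_K(\mu)$.

**Second step: the upper bound.** Given $\nu$, the moment vector of $\mu_S$ lies in a cube of side $2r$. Lemma 2 and (9) yield
$$
\Pr\big(d(\mu,P^*)\le r,\ R_K(\mu)\ge Mr\big)\lesssim\frac{r^{2k}}{D_k^2}\,E\Big[(1+U(\mu))^{4k}\,\mathbf 1\Big\{\int\varphi\,d\mu\le2\Lambda r,\ |\mu|\ge Mr\Big\}\Big].\tag{10}
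$$
Bound the indicator of $\int\varphi\,d\mu\le2\Lambda r$ by $e^{2\Lambda}e^{-\int\varphi\,d\mu/r}$. By (1) and (A2),
$$
E\,e^{-\int\varphi\,d\mu/r}\le r^\alpha\exp\Big(-\alpha\int\log\varphi\,dP_0\Big)\lesssim r^\alpha .
$$

Let $\tilde E$ and $\widetilde\Pr$ refer to the tilted law, and put $s=1/(4K)$. Then
$$
\tilde E\sum_i(w_i/r)^s\le\alpha\Gamma(s)\int\varphi^{-s}dP_0\lesssim1 .
$$
The last bound follows from Hölder's inequality, because $\varphi$ is a product of $2k$ monic linear factors and $2ks\le1/2$.

This has two consequences. Since $(|\mu|/r)^s\le\sum_i(w_i/r)^s$, we get $\widetilde\Pr(|\mu|\ge Mr)\lesssim(1+M)^{-s}$. Since $\min\{1,\sqrt x\}\le x^s$, we get $\tilde EU\lesssim1$. As $U$ is a Poisson sum with terms in $[0,1]$, it follows that $\tilde Ee^U\le\exp((e-1)\tilde EU)\lesssim1$.

The Cauchy–Schwarz inequality under the tilted law now gives
$$
\Pr\big(d(\mu,P^*)\le r,\ R_K(\mu)\ge Mr\big)\lesssim(1+M)^{-1/(8K)}\,r^{\alpha+2k}/D_k^2.\tag{11}
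$$

**Third step: the lower bound.** Let $p$ have degree less than $k$, and expand it as $\sum_{j<k}c_jp_j$ in the monic orthogonal polynomials of $P^*$. These have bounded coefficients, so
$$
\int p^2dP^*=\sum_jc_j^2h_j\gtrsim h_{k-1}\|p\|^2 .
$$

Let $\mathcal C\subset\mathbb R^{2k}$ be the cube of side $2r$ centred at the moments of $P^*$. For $m\in\mathcal C$, the functional $\mathcal L$ with moments $m$ satisfies
$$
\mathcal L(\theta p^2)\ge(c\kappa h_{k-1}-r)\|p\|^2,\qquad\mathcal L((1-\theta)p^2)\ge(c\kappa h_{k-1}-2r)\|p\|^2 .
$$
For $\Lambda$ large both are positive when $p\neq0$. Hence $\mathcal C\subset\mathcal M_k$ by Lemma 1(5).

For $m\in\mathcal C$, Lemma 1(3)–(4) gives $d(A_m,P^*)\lesssim r+h_k\lesssim r$. By (8), $D_k(A_m)\le2^kD_k$. Also every weight of $A_m$ is at least $h_{k-1}(A_m)>r$, as one sees from the monic polynomial vanishing at the other atoms.

It follows that at most one $S$ can have the moments of $\mu_S$ in $\mathcal C$ and $|\mu-\mu_S|\le r$. When one does, $d(\mu,P^*)\le C_1r$ for a constant $C_1$. By Lemma 2,
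$$
\Pr\big(d(\mu,P^*)\le C_1r\big)\gtrsim\frac{r^{2k}}{D_k^2}\Pr(|\mu|\le r)\gtrsim\frac{r^{\alpha+2k}}{D_k^2}.\tag{12}
$$

**Fourth step: normalization.** For $r\le1/2$, the event $\big||\mu|-1\big|\le r$ is independent of $P$ and has probability of order $r$. On it, $d(\mu,P)\le r$ and $R_K(\mu)\ge R_K(P)/2$. Moreover, this event is implied by $d(\mu,P^*)\le r$.

Dividing (11) and (12) by $r$, and using (3) and (7), proves parts 1 and 2 for $r$ below some constant $r_0$. For larger $r$, part 1 follows by monotonicity. Part 2 is then trivial, since $V\gtrsim1$ and the event is empty unless $M\le1/r_0$.

For part 3, note that (9) used only $h_{k-1}\ge\Lambda r$. So (10) holds with any $G$ in place of $P^*$, if the conditions on $\varphi$ and $M$ are dropped. Without tilting, $EU\lesssim\log(e/r)$ and $Ee^{U/(1+EU)}\le e^{e-1}$. Hence $E(1+U)^{4k}\lesssim\log^{4k}(e/r)\lesssim1/r$. Normalizing as above costs one more factor $1/r$. ∎

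## Appendix A. Proofs

### A.1 Two preliminary lemmas

Write $\chi^2(p,p')=\int(p-p')^2/p'$.

**Lemma 3.** *Let $P^*$ and $G$ be probabilities on $\Theta$, where $P^*$ has at most $K$ atoms. Then*
$$
\Big|\int g\,d(G-P^*)\Big|\lesssim\|g\|_{C^{2K}}\,d(G,P^*).\tag{13}
$$
*Under (B1), $\chi^2(P^*f,Gf)\lesssim d(G,P^*)^2$. Under (B1)–(B2), there is a bounded statistic $T$ with values in $\mathbb R^{2K}$, not depending on $G$ or $P^*$, such that*
$$d(G,P^*)\le2\,\|E_{Gf}T-E_{P^*f}T\|_\infty.$$

*Proof.* Choose $x_1,\dots,x_K\in\Theta$ containing the support of $P^*$, and put $\varphi=\prod_i(\theta-x_i)^2$. Let $q$ be the Hermite interpolant of $g$ at the doubled nodes. Newton's formula gives $\|q\|\lesssim\|g\|_{C^{2K}}$ and $|g-q|\le\|g\|_{C^{2K}}\varphi$. Since $\int\varphi\,dG=\int\varphi\,d(G-P^*)\lesssim d(G,P^*)$, we obtain (13).

Taking $g=f(x\mid\cdot)$ gives the $\chi^2$ bound.

For $1\le j\le2K$, use (B2) to choose $T_j$ whose mean under $f(\cdot\mid\theta)$ is close to $\theta^j$ in $C^{2K}$. If it is close enough, (13) shows that $E_{Gf}T_j-E_{P^*f}T_j$ differs from $m_j(G)-m_j(P^*)$ by at most $d(G,P^*)/2$. ∎

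The next lemma applies to any prior $\Pi$ on positive densities $p_\xi$, with positive true density $p^*$. Let $T$ be a finite-dimensional statistic whose moments of each order are bounded over the model and the truth. Put
$$
\rho(\xi)=\|E_\xi T-E^*T\|_\infty,\qquad Z(B)=\int_B\prod_{i=1}^n\frac{p_\xi}{p^*}(X_i)\,\Pi(d\xi),
$$
and let $Z$ be the same integral over the whole parameter space.

**Lemma 4.** *Suppose $\Pi(\chi^2(p^*,p_\xi)\le C_0/n)\ge\pi_n$. Then $E^*Z^{-1}\le e^{C_0}/\pi_n$, and for any event $\mathcal A$ depending on the data,*
$$
E^*\,\Pi(B\mid X_{1:n})\le{\Pr}^*(\mathcal A^c)+\Big(\frac{e^{C_0}}{\pi_n}\int_B{\Pr}_\xi(\mathcal A)\,\Pi(d\xi)\Big)^{1/2}.\tag{14}
$$
*Suppose also that, for some $\beta\ge1$ and $\gamma>0$,*
$$
\Pi\big(B\cap\{\rho\le\lambda\varepsilon\}\big)\le\gamma\lambda^\beta\pi_n\qquad\text{for all }\lambda\ge1.\tag{15}
$$
*Then $E^*\Pi(B\mid X_{1:n})\le C\gamma^{1/3}$, where $C$ depends only on $C_0$, $\beta$ and the dimension and moment bounds of $T$.*

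*Proof.* Restrict $Z$ to the set $\{\chi^2\le C_0/n\}$ and apply Jensen's inequality to $1/Z$. Since $E^*[p^*/p_\xi]=1+\chi^2(p^*,p_\xi)$, the first claim follows.

Next, $\Pi(B\mid X_{1:n})\le(Z(B)/Z)^{1/2}$ and $E^*[\mathbf 1_{\mathcal A}Z(B)]=\int_B\Pr_\xi(\mathcal A)\,d\Pi$. The Cauchy–Schwarz inequality gives (14).

Let $\bar T$ be the sample mean of $T$. By Rosenthal's inequality, it deviates from its expectation by more than $\lambda\varepsilon$ with probability $O(\lambda^{-\beta-1})$. Take $\mathcal A=\{\|\bar T-E^*T\|_\infty\le t\varepsilon\}$ with $t\ge1$. Then $\Pr^*(\mathcal A^c)\lesssim t^{-\beta-1}$. Likewise $\Pr_\xi(\mathcal A)\lesssim\lambda^{-\beta-1}$ whenever $\rho(\xi)>2\lambda\varepsilon$ and $\lambda\ge t$.

Summing (15) over dyadic shells gives $\int_B\Pr_\xi(\mathcal A)\,d\Pi\lesssim\gamma t^\beta\pi_n$. We may assume $\gamma\le1$, and we choose $t=\gamma^{-1/(3\beta)}$ in (14). ∎

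### A.2 Proof of Theorem 2

Let $B$ be the event in the theorem, and take $T$ from Lemma 3. By that lemma and Theorem 1(1), we may take $\pi_n\asymp V(P^*,\varepsilon)$. Moreover $\rho\le\lambda\varepsilon$ implies $d(P,P^*)\le2\lambda\varepsilon$.

We claim that, for all $\lambda\ge1$,
$$
\Pi\big(B\cap\{d(P,P^*)\le2\lambda\varepsilon\}\big)\lesssim(\lambda/M)^{1/(8K)}\lambda^{\alpha+2K-1}V(P^*,\varepsilon).
$$
If $2\lambda\ge M$, this follows from (3) and the bound on the whole ball in Theorem 1(2). If $2\lambda<M$, the event forces $R_K(P)>M\varepsilon$, and we apply Theorem 1(2) with $M/(2\lambda)$ in place of $M$.

So (15) holds with $\gamma\asymp M^{-1/(8K)}$, and Lemma 4 concludes the proof. ∎

### A.3 Proof of Corollary 1

Let $G$ be $P$ restricted to its $K$ heaviest atoms and renormalized. Both $d(P,G)$ and $W_1(P,G)$ are at most $R_K(P)$, so (4) follows from Theorem 2.

For (5), put $q=2(K-K_0)+1$. It suffices to show
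$$
\omega_K(P^*,\delta)\lesssim\delta^{1/q}.\tag{16}
$$
Inequalities of this type are due to [12, 19]. We include a short proof along the lines of [19].

Let $G$ have at most $K$ atoms and $d(G,P^*)\le\delta$. Let $y_1<y_2<\dots$ be the at most $2K$ points of the two supports. Put $\ell_i=y_{i+1}-y_i$ and $F_i=(G-P^*)([0,y_i])$. Then $W_1(G,P^*)=\sum_i\ell_i|F_i|$ and $|F_i|\le1$.

Suppose that, for a constant $b>0$, every interval of length $4b$ contains at most $q+1$ of the points $y_j$. Fix $i$, and let $I=(y_i-2b,y_i+2b)$. Let $p$ interpolate $\mathbf 1\{\theta\le y_i\}$ at the points $y_j\in I$.

A divided difference of positive order on consecutive points vanishes unless those points straddle the gap $(y_i,y_{i+1})$. In that case its denominator is at least $\ell_i$. By induction and Newton's formula, $\|p\|\lesssim\ell_i^{-q}$.

Let $\zeta$ be a smooth cutoff supported in $I$ and equal to one on $[y_i-b,y_i+b]$. The function $g=\zeta p+(1-\zeta)\mathbf 1\{\theta\le y_i\}$ agrees with the indicator at every $y_j$, and $\|g\|_{C^{2K}}\lesssim\ell_i^{-q}$. By (13), $|F_i|\lesssim\delta\ell_i^{-q}$. Hence
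$$
\ell_i|F_i|\lesssim\min\{\ell_i,\delta\ell_i^{1-q}\}\le\delta^{1/q}.
$$

For $K_0=1$ the supposition always holds, which proves (16) globally.

For $K_0>1$, let $8b$ be the smallest distance between atoms of $P_\circ$. We may assume that $\delta$ is small. For small $\eta$, the global bound then shows that both $G$ and $P^*$ have an atom within $b$ of each atom of $P_\circ$. An interval of length $4b$ meets at most one of these neighbourhoods. It therefore contains at most $2(K-K_0+1)=q+1$ of the points. ∎

### A.4 Proof of Theorem 3

Put $k=\lceil\alpha\rceil+2K+3$ and $L=2Kk$. In this proof $d$ and $V$ are defined with $L$ in place of $K$, and earlier results are applied with $(L,\kappa/2)$ in place of $(K,\kappa)$. Throughout, $n$ is large.

Write $G^v=G*N(0,v)$ and $v=\tau^*-\tau$, and take $T(x)=(x,\dots,x^{2L})$. Normal convolution acts on moments by a unitriangular matrix. Hence
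$$
\rho\asymp d(P,P^{*v})\quad(v\ge0),\qquad\rho\asymp d(P^{|v|},P^*)\quad(v\le0).
$$

**First step: Hankel determinants under convolution.** Let $p$ be a polynomial in several variables, $Y$ a standard normal vector, and $q(x)=E\,p(x+\sqrt vY)$. The Hermite expansion gives
$$
E\,p(x+\sqrt vY)^2=\sum_\iota\frac{v^{|\iota|}}{\iota!}\big(\partial^\iota q(x)\big)^2,\tag{17}
$$
where $\iota$ ranges over multi-indices. In one variable, $p\mapsto q$ permutes the monic polynomials of degree $j$. Therefore
$$
h_j(G^v)=\min_{q}\ \sum_{i\le j}\frac{v^i}{i!}\int(q^{(i)})^2\,dG\ \ge\ v^j .
$$

Write $h_j(v)$ and $D_j(v)$ when $G=P^*$. The formula shows that $h_j(v)$ is nondecreasing in $v$, and that
$$
h_j(\lambda v)\le\lambda^jh_j(v)\quad(\lambda\ge1),\qquad h_{iK}(v)\lesssim v^i\quad(v\le\tau_1,\ iK\le L).
$$
For the second bound, take for $q$ the $i$-th power of a monic polynomial of degree $K$ vanishing on the atoms of $P^*$. In particular $h_K$ is continuous, so there is $v_0$ with $h_K(v_0)=\varepsilon$. It satisfies $\varepsilon\lesssim v_0\le\varepsilon^{1/K}$.

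Now let $p$ be the Vandermonde polynomial in $K+1$ variables, so that $(K+1)!\,D_{K+1}(G)=\int p^2\,dG^{\otimes(K+1)}$. Since $p$ is harmonic, $q=p$ in (17). Thus $D_{K+1}(v)$ is a polynomial in $v$ with nonnegative coefficients, and it vanishes at zero. It follows that
$$
D_{K+1}(v)\ge(v/v_0)\,D_{K+1}(v_0)\qquad(v\ge v_0).\tag{18}
$$

**Second step: $0\le v\le\varepsilon^{1/(2k)}$.** Let $Y'$ be a finitely supported variable with the same first $2L$ moments as $N(0,1)$. Let $Q_v$ be the convolution of $P^*$ with the law of $\sqrt vY'$. It is supported in $[\kappa/2,1-\kappa/2]$ and has the same first $2L$ moments as $P^{*v}$.

Since $h_L(v)\lesssim v^{2k}\le\varepsilon$, the $L$-point quadrature $Q_v'$ of Lemma 1(4) satisfies $d(Q_v,Q'_v)\lesssim\varepsilon$. By Theorem 1(2) and (3), for $\lambda\ge1$,
$$
\Pi\big(d(P,P^{*v})\le\lambda\varepsilon\big)\lesssim\lambda^{\alpha+2L}V_v,\qquad V_v:=V(Q'_v,\varepsilon)=\varepsilon^{\alpha-1}\prod_{j=0}^{L-1}\min\Big\{1,\frac\varepsilon{h_j(v)}\Big\}^2 .
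$$
We have $V_v\le\varepsilon^{\alpha-1}(\varepsilon^{K+1}/D_{K+1}(v))^2$. Equality holds at $v_0$, because $h_j(v_0)$ is nonincreasing in $j\le L$ and $h_K(v_0)=\varepsilon$. By (18), and by monotonicity in $v$,
$$
V_v\le(v_0/v)^2V_{v_0}\quad(v\ge v_0),\qquad V_v\ge V_{v_0}\quad(v\le v_0).\tag{19}
$$
Also $v_0V_{v_0}\gtrsim\varepsilon^{\alpha+2K}$.

**Third step: $v>\varepsilon^{1/(2k)}$.** Here $h_j(v)\ge\varepsilon^{1/2}$ for $j<k$. Let $\lambda\le\varepsilon^{-1/4}$, and let $G$ be a probability on $\Theta$ with $d(G,P^{*v})\le\lambda\varepsilon$. The minimizers for $G$ have bounded coefficients, so $h_j(G)\ge\varepsilon^{1/2}/2$ for $j<k$.

If such a $G$ exists, Theorem 1(3), centred at $G$ with radius $2\lambda\varepsilon$, gives
$$
\Pi\big(d(P,P^{*v})\le\lambda\varepsilon\big)\lesssim\lambda^{4k}\varepsilon^{k-2}\lesssim\lambda^{4k}\,\varepsilon\,v_0V_{v_0}.\tag{20}
$$
If no such $G$ exists the event is empty. For $\lambda>\varepsilon^{-1/4}$ the bound is trivial.

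**Fourth step: the evidence.** Consider the pairs $(P,\tau)$ with $0\le v\le v_0$ and $d(P,Q_v')\le\varepsilon$. By Theorem 1(1) and (19), they have prior mass at least of order $v_0V_{v_0}$.

Let $\bar F(x)$ be the supremum of the $C^{2L}$ norm of $\theta\mapsto N(x;\theta,\tau')$ over $\tau'\in[\tau^*-v_0,\tau^*]$. By (13), the densities given by $(P,\tau)$ and $(Q_v,\tau)$ differ by $O(\varepsilon\bar F)$.

Expand the density of $(Q_v,\tau)$ in $\theta$ around the atoms of $P^*$, and expand the true density in its variance around $\tau$. By the heat equation the two expansions agree below order $v^K$. So these densities differ by $O(v^K\bar F)=O(\varepsilon\bar F)$.

Since $v_0\le\tau^*/4$, the integral of $\bar F^2/\min_\theta N(x;\theta,\tau)$ is bounded. Thus $\chi^2\lesssim1/n$ for all these pairs, and Lemma 4 applies with $\pi_n\asymp v_0V_{v_0}$.

**Fifth and final step.** Let $B=\{v>Mv_0\}$ with $M=(\log n)^{1/(2K)}$. Integrating the bounds of the second and third steps over $v$ gives (15) with $\gamma\lesssim1/M+\varepsilon$. So the posterior probability of $B$ tends to zero in mean.

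Next let $r=C_2\sqrt{\log n/n}$. Truncate the observations at $\log n$ and apply Bernstein's inequality. For any prescribed $A$ and large enough $C_2$, this shows that $\bar T$ is within $r/2$ of its mean with probability at least $1-n^{-A}$, uniformly over the model. Since $\pi_n\gtrsim\varepsilon^{\alpha+2K}$, inequality (14) shows that the posterior probability of $\{\rho>r\}$ also tends to zero in mean.

It remains to consider $\rho\le r$ and $v\le Mv_0$. We use [19, Proposition 2]: if a probability with at most $K$ atoms in $\Theta$ and an arbitrary probability on $\mathbb R$ have their first $2K$ moments within $\delta\le1$, then their $W_1$ distance is $O(\delta^{1/(2K)})$.

If $v\le0$, testing with the polynomial that attains $h_K(P^*)=0$ gives $|v|^K\le h_K(P^{|v|})\lesssim r$. Hence
$$
W_1(P,P^*)\le\sqrt{|v|}+W_1(P^{|v|},P^*)\lesssim r^{1/(2K)}.
$$

If $0\le v\le Mv_0$, then $v^K\le h_K(v)\le M^K\varepsilon\lesssim r$. By Lemma 1(4), the $K$-point quadrature of $Q_v$ has moments within $O(r)$ of those of $P^{*v}$, and hence of those of $P$. Applying the cited inequality twice gives $W_1(P,P^{*v})\lesssim r^{1/(2K)}$. Finally, $W_1(P^{*v},P^*)\le\sqrt v\lesssim r^{1/(2K)}$. ∎

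### A.5 Proof of Theorem 4

Write $t=t_n$, so that $t^{2K}=\varepsilon$, and rescale the atoms by $u=(\theta-1/2)/t$. The truth becomes $G_\circ=K^{-1}\sum_{i=1}^K\delta_i$. If $\tilde m_j$ denotes the moments in the variable $u$, then
$$
d(P,P_n^*)\asymp\max_{j\le2K}t^j\,|\tilde m_j(P)-\tilde m_j(P^*_n)| .
$$
The prior density of the weights and rescaled atoms is of order $t^N\prod_iw_i^{a-1}$. Put $\pi_n=t^N\prod_{j=1}^{2K-1}(\varepsilon/t^j)$.

Call the first $K$ atoms *anchored* if $|u_i-i|\le1/4$ and $w_i\ge1/(2KN)$ for all $i\le K$. Given the other atoms, the map from anchored configurations to $(\tilde m_1,\dots,\tilde m_{2K-1})$ is injective. By (6), its Jacobian is bounded above and away from zero.

For the lower bound, let the last $N-K$ atoms have $u_i\in[0,1]$ and weights in $[c,2c]$. If $c$ is small, the inverse function theorem shows that every moment vector within $c$ of that of $G_\circ$ is attained by an anchored configuration. For large $n$ this includes the box with half-sides $\varepsilon/t^j$, $1\le j<2K$. On these configurations $\tilde m_{2K}$ is bounded, so $d(P,P^*_n)\lesssim\varepsilon$. Hence $\Pi_{N,a}(d\le C\varepsilon)\gtrsim\pi_n$.

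For the upper bound, let $B=\{W_1(P,P^*_n)\le\eta t\}$ with $\eta\le1/(8K)$. On $B$, each interval $[i-1/4,i+1/4]$ has mass at least $1/(2K)$. So, after relabelling, the first $K$ atoms are anchored.

Let $\varphi(u)=\prod_{i=1}^K(u-i)^2$, and let $\Delta(u)$ be the distance from $u$ to $\{1,\dots,K\}$. On $B\cap\{d\le\lambda\varepsilon\}$, every other atom satisfies $w\Delta(u)\le\eta$ and $w\varphi(u)\lesssim\lambda$. Integrating first over the anchored atoms and then over the others gives
$$
\Pi_{N,a}\big(B\cap\{d\le\lambda\varepsilon\}\big)\lesssim\lambda^{2K-1+a(N-K)}\,\pi_n\,J(\eta)^{N-K},
$$
where
$$
J(\eta)=\int_{\mathbb R}\min\Big\{1,\frac\eta{\Delta(u)},\frac1{\varphi(u)}\Big\}^a\,du .
$$
Since $2Ka>1$, dominated convergence gives $J(\eta)\to0$ as $\eta\downarrow0$. By Lemmas 3 and 4, $E^*\Pi_{N,a}(B\mid X_{1:n})\lesssim J(\eta)^{(N-K)/3}$ for all large $n$, which proves the theorem. ∎
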